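\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title[Magnetic Sobolev constants for analytic fields]{Optimal magnetic Sobolev constants\\ for arbitrary analytic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

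\begin{abstract}
We determine the semiclassical behavior of the best constants in the subcritical magnetic Sobolev embeddings for every nonzero real-analytic magnetic field, whatever its zeros. The domain is any bounded Lipschitz subanalytic domain of $\R^d$, with Dirichlet or Neumann conditions, and the lowest eigenvalue of the magnetic Laplacian is a particular case. In general, the leading coefficient is not given by the principal parts of the field at its zeros, and it may fail to exist for smooth fields of finite type. For interior zeros in the plane, we read it off a Newton polygon and obtain complete asymptotic expansions for the exponents $p=4,6,\dots$, without any non-degeneracy assumption.
\end{abstract}
\maketitle

\section{Setting and main results}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected Lipschitz open set, let $\A$ be a smooth vector potential on $\R^d$, and let $2\leq p<2^*=\frac{2d}{d-2}$. We study the optimal magnetic Sobolev constant
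\begin{equation}\label{inf}
\lambda(\Omega,\A,p,h)=\inf_{\psi\neq0}\frac{\int_\Omega|(-ih\nabla+\A)\psi|^2\dx x}{\|\psi\|^2_{L^p(\Omega)}}
\end{equation}
as $h\to0$. The infimum runs over $H^1_0(\Omega)$ (Dirichlet case) or over $H^1(\Omega)$ (Neumann case). One of the two cases is fixed throughout. By compactness, the infimum is attained.

The magnetic field is the $2$-form $\B=\mathrm{d}\A$, identified with $\partial_1A_2-\partial_2A_1$ when $d=2$. We always assume that it is of \emph{finite type}: its maximal order of vanishing $r\geq0$ on $\overline\Omega$ is finite. We denote by $\Gamma\subset\overline\Omega$ the set where this order is reached, and we define $\ell$, $\sigma$ and $\mu$ by
\begin{equation}\label{mu}
\ell=h^{\frac1{r+2}},\qquad \sigma=2-d+\frac{2d}{p},\qquad \lambda(\Omega,\A,p,h)=h^{2-\frac{\sigma}{r+2}}\mu(\ell).
\end{equation}
We say that \emph{the data are analytic} if $\Omega$ is subanalytic and $\B$ is real-analytic near $\overline\Omega$ and not identically zero. Finite type is then automatic. Polyhedra and domains with analytic boundary are subanalytic.

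\subsection{Motivations and context}

Esteban and Lions \cite{EL} initiated the study of \eqref{inf} in the whole space. Di Cosmo and Van Schaftingen \cite{DV} described the semiclassical limit by means of models with constant fields; see \cite{FLRV} for Robin conditions. These models only give the value zero when the field vanishes somewhere. Fournais and Raymond \cite{FR} treated planar fields which vanish non-degenerately along a curve. They proved that the planar models with field $y_1^k$ have minimizers for $p>2$, and that $\mu(\ell)$ converges to a multiple of the constant of the model $k=1$. Their error is $\mathcal O(h^{1/3})$ from above and $\mathcal O(h^{1/33})$ from below.

For $p=2$, the question of how the zeros of the field determine $\lambda$ goes back to Montgomery \cite{Mo} and Helffer and Mohamed \cite{HM}. It has been answered for a list of geometries: isolated zeros and hypersurfaces of zeros with a uniform order \cite{HM,HK,DR}, curves meeting the boundary \cite{PK}, transverse crossings \cite{DMR}, and non-vanishing fields in corner domains \cite{BDP}. The most general result that we know is due to Shen \cite{Sh}. He obtains the order of magnitude in \eqref{mu} for fields of finite type, and the first term under additional assumptions on the Taylor polynomials of the field. In these works, the limit of $\mu$ is found by replacing $\B$ by its homogeneous principal part at a point of $\Gamma$ and minimizing over that point.

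We ask whether $\mu$ has a limit in general, and what this limit is. To our knowledge this was open even for $p=d=2$. We show that the limit exists for all analytic data and can fail to exist for smooth fields. The above recipe is already incorrect for the cusp $\B=x_1^2-x_2^3$.

The reason is that one must blow up around points which move with $h$. Limit sets of polynomials obtained in this way are due to Helffer and Nourrigat \cite{HN}, in the theory of maximal hypoellipticity. We combine them with the convergence of subanalytic families of sets (compare \cite{vdD2}) and with an $L^p$ version of Lieb's averaged localization \cite{Li}. Higher order terms would usually require the non-degeneracy of the model minimizers. This property holds for weak constant fields \cite{BNV}, but is unknown for the models of \cite{FR}. We replace it by an analytic finite-dimensional reduction, in the spirit of \cite{Si}.

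\subsection{Results}

For a closed polynomial $2$-form $P$, let $|P|$ be the sum of the moduli of its coefficients, and let $\A_P(y)=\int_0^1tP(ty)(y,\cdot)\dx t$ be its Poincar\'e potential. We set
$$\Lambda(P)=\lambda(\R^d,\A_P,p,1).$$
On an unbounded set, the test functions are the $u\in L^2$ with $(-i\nabla+\A_P)u\in L^2$, with zero trace in the Dirichlet case. The planar constants of \cite{FR} are $\lambda^{[k]}(p)=\Lambda(y_1^k)$.

\begin{definition}
For $x\in\overline\Omega$ and $\ell\in(0,1]$, let
$$P_{x,\ell}(y)=\sum_{|\alpha|\leq r}\ell^{|\alpha|-r}\,\partial^\alpha\B(x)\frac{y^\alpha}{\alpha!},\qquad\omega_{x,\ell}=\ell^{-1}(\Omega-x).$$
Let $\rho_{x,\ell}$ be the signed distance to $\partial\omega_{x,\ell}$, positive inside and truncated to $[-1,1]$, and put $\m(x,\ell)=(P_{x,\ell},\rho_{x,\ell})$. A \emph{tangent model} is a locally uniform limit $\m=(P,\rho)$ of a sequence $\m(x_n,\ell_n)$ with $x_n\in\overline\Omega$ and $\ell_n\to0$. We denote by $\T$ the set of tangent models, and we let
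$$\Lambda(\m)=\lambda(\{\rho>0\},\A_P,p,1),\qquad\Lambda_*=\inf_{\m\in\T}\Lambda(\m).$$
\end{definition}

Here is our main theorem.

\begin{theorem}\label{main}
Let $2\leq p<2^*$. For every smooth field of finite type,
$$0<\Lambda_*=\liminf_{\ell\to0}\mu(\ell)\leq\limsup_{\ell\to0}\mu(\ell)<\infty.$$
If the data are analytic, there exists $\theta>0$ such that
$$\lambda(\Omega,\A,p,h)=h^{2-\frac{\sigma}{r+2}}\big(\Lambda_*+\mathcal O(h^\theta)\big).$$
\end{theorem}

In the nonlinear case we also describe the minimizers.

\begin{theorem}\label{minimizers}
Let $2<p<2^*$.
\begin{enumerate}[\rm(i)]
\item For every nonzero closed polynomial $2$-form $P$, the infimum $\Lambda(P)$ is attained, and its minimizers decay exponentially.
\item Let the data be analytic. There exist $a,C>0$ such that, for small $h$, every $L^p$-normalized minimizer $\psi_h$ of \eqref{inf} satisfies
$$|\psi_h(x)|\leq C\ell^{-d/p}e^{-a|x-x_h|/\ell}$$
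for some $x_h\in\Omega$. Every sequence $h\to0$ has a subsequence along which $\m(x_h,\ell)\to\m$ with $\Lambda(\m)=\Lambda_*$, and $\ell^{d/p}\psi_h(x_h+\ell\,\cdot)$, extended by zero, converges in $L^p(\R^d)$ to a minimizer of $\Lambda(\m)$, up to changes of gauge.
\item If the data are analytic, $\beta\mapsto\lambda(\Omega,\beta\A,p,1)$ is strictly increasing for large $\beta$.
\end{enumerate}
\end{theorem}

\begin{remark}
Property (iii) is known as strong diamagnetism. In the linear problem, flux effects can destroy this monotonicity \cite{FS1}.
\end{remark}

In the plane, the tangent models can be listed. Let $d=2$, let $\B$ be analytic with $r\geq1$, and let $x_0\in\Gamma$, which we take as origin. Let $H$ be the homogeneous part of degree $r$ of $\B$ at $x_0$. We define a set of fields $\mathcal F(x_0)$ as follows.

If $H$ is not a multiple of a power of a linear form, we let $\mathcal F(x_0)=\{H\}$. Otherwise, we rotate the axes so that $H=cy_1^r$. The equation $\partial_1^{r-1}\B=0$ then defines an analytic curve $x_1=g(x_2)$ with $g(0)=g'(0)=0$, and we write
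\begin{equation}\label{prep}
\B(x)=\sum_{j\geq0}b_j(x_2)(x_1-g(x_2))^j,\qquad b_{r-1}=0,\quad b_r(0)=c.
\end{equation}
For $j\leq r-2$ with $b_j\not\equiv0$, let $c_jx_2^{n_j}$ be the leading term of $b_j$. Since $H=cy_1^r$, we have $n_j>r-j$. We let $\nu=\min_j\frac{n_j}{r-j}>1$ and
$$\mathcal F(x_0)=\Big\{cy_1^r+\sum_{j:\,n_j=\nu(r-j)}c_j\alpha^{n_j}y_1^j\ :\ \alpha\in\R\Big\}.$$
If there is no such $j$, we let $\mathcal F(x_0)=\{H\}$.

\begin{theorem}\label{plane}
Assume that $d=2$, that the data are analytic, that $r\geq1$ and that $\Gamma\subset\Omega$.
\begin{enumerate}[\rm(i)]
\item The tangent models are the translates of the fields in $\mathcal F(x_0)$, $x_0\in\Gamma$, considered on $\R^2$. Hence, for all $p\geq2$,
$$\Lambda_*=\inf_{x_0\in\Gamma}\ \inf_{P\in\mathcal F(x_0)}\Lambda(P).$$
\item If $p\geq4$ is an even integer, there exist rational numbers $0<\theta_1<\theta_2<\dots$ tending to infinity and real numbers $a_j$ such that, in the sense of asymptotic series,
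$$\lambda(\Omega,\A,p,h)\sim h^{2-\frac{4}{p(r+2)}}\Big(\Lambda_*+\sum_{j\geq1}a_jh^{\theta_j}\Big).$$
\end{enumerate}
\end{theorem}

\begin{remark}
The exponents $\theta$ and $\theta_j$ depend on the data, and our proof does not compute them. In (ii) we use that the nonlinearity is a polynomial. We do not know whether such an expansion holds for the other values of $p>2$.
\end{remark}

The next theorem shows that neither the moving points nor the analyticity can be dispensed with.

\begin{theorem}\label{counter}
Let $\Omega$ be the unit disk of $\R^2$ and $p\geq2$.
\begin{enumerate}[\rm(i)]
\item There is a polynomial field with $\Gamma=\{0\}$ and principal part $y_1^r$ such that $\Lambda_*<\lambda^{[r]}(p)$. For $p=2$, one can take $\B=x_1^2-x_2^3$.
\item There is a smooth field of finite type with $\Gamma=\{0\}$ such that $\mu(\ell)$ has no limit as $\ell\to0$.
\end{enumerate}
\end{theorem}

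Finally, we return to the situation of \cite[Theorem 1.8]{FR}, where no analyticity is needed.

\begin{theorem}\label{simple}
Let $d=2$ and $p>2$. Assume that the zero set of $\B$ in $\overline\Omega$ is a smooth closed curve $\Gamma\subset\Omega$ and that $\gamma_0=\min_\Gamma|\nabla\B|>0$. Then
$$\lambda(\Omega,\A,p,h)=\gamma_0^{\frac4{3p}}\lambda^{[1]}(p)\,h^{2-\frac4{3p}}\big(1+\mathcal O(h^{\frac13})\big).$$
There is a universal $p_0>2$ such that the remainder is $\mathcal O(h^{\frac23})$ when $2<p<p_0$.
\end{theorem}

\begin{remark}
It is suggested in \cite[Remark 1.5]{FR} that the error in the lower bound can be improved and that the error $h^{1/3}$ is optimal. Theorem \ref{simple} confirms the first point and disproves the second for $p$ close to $2$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{Models} contains estimates which are uniform over all rescaled problems and models. The upper and lower bounds of Theorem \ref{main} are proved in Section \ref{Bounds}, where we also complete the proof of Theorem \ref{minimizers}. Section \ref{Plane} deals with the plane. The facts of subanalytic geometry that we use are stated in Appendix \ref{App}.

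\section{Models, minimizers and exponential decay}\label{Models}

\subsection{Rescaled problems}
We write $D(x,R)$ for open balls and $\|\cdot\|_q$ for $L^q$ norms. Let $\A_{x,\ell}(y)=\ell^{-r-1}\A(x+\ell y)-\nabla\varphi(y)$, where the polynomial $\varphi$ is chosen so that the Taylor polynomial of degree $r+1$ of $\A_{x,\ell}$ is $\A_{P_{x,\ell}}$. Then, for every $x\in\overline\Omega$,
\begin{equation}\label{gauge}
\mu(\ell)=\lambda(\omega_{x,\ell},\A_{x,\ell},p,1),\qquad|\A_{x,\ell}-\A_{P_{x,\ell}}|\leq C\ell|y|^{r+2}\quad\text{on }\omega_{x,\ell}.
\end{equation}

Since $\Omega$ is Lipschitz, there exist $\kappa,\eps_0\in(0,1)$ and, for each $x\in\overline\Omega$, a unit vector $e$ such that $D(x'+te,\kappa t)\subset\Omega$ for all $x'\in\overline\Omega\cap D(x,\eps_0)$ and $0<t\leq\eps_0$. For small $\ell$ and $|y|\leq\eps_0/(2\ell)$, the function $\rho=\rho_{x,\ell}$ therefore satisfies
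\begin{equation}\label{cone}
\rho(y)>-\kappa t/2\quad\Longrightarrow\quad\rho(y+te)\geq\kappa t/2\qquad(0<t\leq1).
\end{equation}
Passing to the limit, a tangent model satisfies \eqref{cone} for some $e$ and all $y$. Its domain $\omega=\{\rho>0\}$ is non-empty and stable under addition of the cone $\bigcup_{t>0}D(te,\kappa t)$. Thus $\omega$ is $\R^d$ or a Lipschitz epigraph, and $\{\rho=0\}=\partial\omega$ is negligible.

We call \emph{configuration} a pair $(\omega,\mathcal A)$ of one of three kinds: a rescaled problem $(\omega_{x,\ell},\A_{x,\ell})$ with $\ell$ small, a tangent model, or $(\R^d,\A_P)$ for a fixed $P\neq0$. In the last case, $r$ denotes the degree of $P$ and constants may depend on $P$. Otherwise the constants below are uniform. We write
$$\Pi=-i\nabla+\mathcal A,\qquad Q(u)=\int_\omega|\Pi u|^2\dx y,\qquad\Ray(u)=Q(u)/\|u\|_p^2.$$
For $y\in\omega$, let $T_y$ be the Taylor polynomial of degree $r$ of $\mathrm d\mathcal A(y+\cdot)$, and let $\nn(y)=|T_y|$. For a rescaled problem, $T_y=P_{x+\ell y,\ell}$. In all cases $\nn\geq c_0>0$. This follows from finite type for the first two kinds, and from the invariance of the top degree part under translations for the third.

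\subsection{Coercivity}
Estimates of the following kind are usually proved by commutators \cite{HN,HM,Sh}. We use instead the flux through triangles (see \cite{NV} for a related idea), which needs no boundary condition.

\begin{lemma}\label{coercive}
There exists $C$ such that, for every configuration, every test function $u$ and all $K\geq c_0$,
$$\int_{\{\nn\geq K\}}|u|^2\dx y\leq CK^{-\frac2{r+2}}Q(u).$$
In particular, $\|u\|_2^2\leq CQ(u)$.
\end{lemma}

\begin{proof}
For a closed form $P$ of degree at most $r$, let $\Phi_P(a,b)=\int_{[a,b]}\A_P$ be its flux through the triangle $(0,a,b)$. This polynomial in $(a,b)$ is linear in $P$, vanishes for $a=b$, and is zero only if $P=0$. The average of $|1-e^{i\Phi_P}|^2$ over $D(e,\kappa)^2$ is thus continuous and positive for $P\neq0$, $|e|=1$. It tends to $2$ as $|P|\to\infty$. Indeed, by the van der Corput lemma for polynomial phases of bounded degree \cite[Proposition 2.1]{SW}, the average of $e^{i\Phi_P}$ is bounded by a negative power of the size of the non-constant coefficients. Hence the first average is at least some $c>0$ when $|P|\geq c_0$.

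Let $\eta=(c_0/K)^{1/(r+2)}\leq1$. We can split $\omega$ into a bounded number of pieces, on each of which a single direction $e$ can be used. For $y$ in such a piece and $a,b\in D(e,\kappa)$, the triangle $\Delta=(y,y+\eta a,y+\eta b)$ lies in $\omega$. Its flux is $\Phi=\Phi_P(a,b)+\mathcal O(\ell)$, with $P=\eta^2T_y(\eta\,\cdot)$, and there is no error term for polynomial fields. If $\nn(y)\geq K$, then $|P|\geq c_0$.

By density we may take $u$ smooth in $\omega$. Parallel transport along $\partial\Delta$ gives
$$|1-e^{i\Phi}|^2|u(y)|^2\leq\Big(\int_{\partial\Delta}|\Pi u|\Big)^2\leq C\eta\int_{\partial\Delta}|\Pi u|^2.$$
For fixed $a,b$, the integral in $y$ of the right-hand side is at most $C\eta^2Q(u)$. Averaging in $(a,b)$ concludes the proof.
\end{proof}

The constants in the Gagliardo--Nirenberg inequalities depend on the domain only through the cone condition \cite[Theorem 5.8]{AF}. With the diamagnetic inequality $|\nabla|u||\leq|\Pi u|$ and Lemma \ref{coercive}, we obtain
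\begin{equation}\label{GN}
\|u\|_q^2\leq C_qQ(u)\quad(2\leq q<2^*),\qquad\|u\|_p^2\leq C\|u\|_2^{\sigma}\,Q(u)^{1-\frac\sigma2}.
\end{equation}

\subsection{Localization in $L^p$}
The next lemma replaces both the partitions of unity and the concentration-compactness alternative used in \cite{FR}.

\begin{lemma}\label{localize}
For every $M$ there exist $K,C$ with the following property. If $\|u\|_p=1$, $Q(u)\leq M$ and $R\geq2$, there are $y_0\in\omega$ with $\nn(y_0)\leq K$ and a Lipschitz function $0\leq\chi\leq1$, supported in $\overline D(y_0,2R)$, such that $\chi u\neq0$ and
\begin{equation}\label{loc}
\Ray(\chi u)\leq(1+C/R)\,\|\chi u\|_p^{p-2}\,\Ray(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_z(y)=\min(1,(R-|y-z|)_+)$. Since $\int\chi_0\nabla\chi_0=0$, Lemma \ref{coercive} gives
$$\int_{\R^d}Q(\chi_zu)\dx z=\|\chi_0\|_2^2\,Q(u)+\|\nabla\chi_0\|_2^2\,\|u\|_2^2\leq(1+C/R)\,\|\chi_0\|_p^p\,Q(u).$$
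As $\|\chi_0\|_p^p=\int\|\chi_zu\|_p^p\dx z$, some $\chi=\chi_z$ satisfies $\chi u\neq0$ and \eqref{loc}. If we had $\nn>K$ on $\omega\cap D(z,R)$, Lemma \ref{coercive} and \eqref{GN} would give $\Ray(\chi u)\geq cK^{\sigma/(r+2)}$. For large $K$, this contradicts \eqref{loc}.
\end{proof}

\subsection{Decay and existence of minimizers}

\begin{proposition}\label{decay}
Let $p>2$ and $M>0$. There exist $a,C,K>0$ such that, if $u$ is an $L^p$-normalized minimizer of a configuration with $Q(u)\leq M$, then for some $y_0\in\omega$ with $\nn(y_0)\leq K$,
$$\int_\omega e^{2a|y-y_0|}\big(|u|^2+|\Pi u|^2\big)\dx y\leq C,\qquad|u(y)|\leq Ce^{-a|y-y_0|}.$$
\end{proposition}

\begin{proof}
Let $\mu=Q(u)$. By minimality, \eqref{loc} gives $\|\chi u\|_p^{p-2}\geq(1+C/R)^{-1}$. We take $y_0$ as origin and fix $R$ so large that $\|u\|^{p-2}_{L^p(|y|>2R)}\leq\frac12$. Let $w=\min(1,(|y|-2R)_+)e^{a\min(|y|,n)}$, with $a\leq1$. Testing the equation $\Pi^2u=\mu|u|^{p-2}u$ against $w^2u$, we find
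$$Q(wu)=\mu\int w^2|u|^p\dx y+\|u\nabla w\|_2^2\leq\tfrac12Q(wu)+2a^2\|wu\|_2^2+C.$$
Here we used H\"older's inequality and $\mu\|wu\|_p^2\leq Q(wu)$. For small $a$, Lemma \ref{coercive} absorbs the second term on the right. Letting $n\to\infty$ gives the integral bound.

By Kato's inequality, $|u|$ is a weak subsolution of $-\Delta v=\mu|u|^{p-2}v$ with the same boundary condition. The potential is bounded in $L^{p/(p-2)}$, and $\frac p{p-2}>\frac d2$. Moser's iteration then bounds $|u(y)|$ by $C\|u\|_{L^2(\omega\cap D(y,1))}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizers} (i)]
We first check a special case of the fact that unipotent orbits are closed. If $y_n$ lies in a subspace $V$ and $P(\cdot+y_n)$ is bounded, then $y_n=v_n+\mathcal O(1)$ with $v_n\in V$ and $P(\cdot+v_n)=P$. This is clear in degree $0$. In degree $k$, let $P_k$ be the top part of $P$. The terms of degree $k-1$ show that $y_n\cdot\nabla P_k$ is bounded. So $y_n$ stays at a bounded distance from $V'=\{v\in V:v\cdot\nabla P_k=0\}$, and we conclude by induction, applied to $P-P_k$ and $V'$.

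Let $(u_n)$ be a normalized minimizing sequence. By \eqref{loc}, for each $R$ there is a ball of radius $2R$ on which $|u_n|^p$ has mass at least $1-C/R-o(1)$, and whose center $y_n$ satisfies $|P(\cdot+y_n)|\leq K$. We fix $R_0$ for which this mass exceeds $\frac34$. After a translation by $v_n$ and a change of gauge, the corresponding centers are bounded. The balls obtained for $R\geq R_0$ meet those obtained for $R_0$, so $(|u_n|^p)$ is tight. By Rellich's theorem, a subsequence converges in $L^p$ and weakly in the form domain. Its limit is a minimizer, and Proposition \ref{decay} gives the decay.
\end{proof}

\section{Upper and lower bounds}\label{Bounds}

We consider the pairs $(P,\rho)$ with $\deg P\leq r$ and with $\rho:\R^d\to[-1,1]$ $1$-Lipschitz, and we set
$$\dist(\m,\m')=|P-P'|+\sup_{y\in\R^d}\frac{|\rho(y)-\rho'(y)|}{1+|y|}.$$
This metric induces locally uniform convergence, and closed bounded sets are compact.

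\subsection{Transfer of test functions}

\begin{lemma}\label{transfer}
For all $K,M$ there exist $c,C>0$ with the following property. Let $\m\in\T$ and $\m(x,\ell)$ have polynomials of norm at most $K$ and be at distance at most $\eps$, where $\eps\geq\ell$. Let $R\geq2$ satisfy $C\eps^cR^C\leq1$. If $u$ is a test function for one of the two configurations, supported in $\overline D(0,R)$ and with $\Ray(u)\leq M$, then the infimum for the other one is at most $\Ray(u)+C\eps^cR^C$.
\end{lemma}

\begin{proof}
Let $(\omega,\mathcal A)$ be the configuration carrying $u$, with direction $e$, and let $(\omega',\mathcal A')$ be the other one. Let $t=16R\eps/\kappa$. We may assume that $t\leq\frac12$ and that \eqref{cone} holds on $D(0,3R)$. On this ball, $|\rho-\rho'|\leq4R\eps$. Hence, for $|y|\leq2R$,
$$y\in\omega\ \Longrightarrow\ y+te\in\omega',\qquad y\in\omega'\ \Longrightarrow\ y+te\in\omega.$$
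We let $u'=u(\cdot-te)$, extended by zero, in the Dirichlet case, and $u'=u(\cdot+te)|_{\omega'}$ in the Neumann case. By \eqref{gauge}, the translated potential differs from $\mathcal A'$ by $\mathcal O(\eps R^{r+2})$ on the support of $u'$. Lemma \ref{coercive} then gives
$$Q'(u')^{1/2}\leq(1+C\eps R^{r+2})\,Q(u)^{1/2}.$$
In the Dirichlet case, $\|u'\|_p=\|u\|_p$. In the Neumann case, we only lose values of $u$ on
$$S=\{y\in\omega:|y|\leq R,\ y-2te\notin\omega\}.$$
Each line parallel to $e$ meets $S$ in a set of length at most $2t$, so $|S|\leq C\eps R^d$. For a fixed $q\in(p,2^*)$, H\"older's inequality and \eqref{GN} give $\|u\|_{L^p(S)}\leq C|S|^{\frac1p-\frac1q}\|u\|_p$. The lemma follows.
\end{proof}

\subsection{Smooth fields}

\begin{proposition}\label{sequential}
Let $\ell_n\to0$. Then $\liminf\mu(\ell_n)$ is finite and equals the infimum of $\Lambda(\m)$ over the cluster points $\m$ of all sequences $\m(x_n,\ell_n)$, $x_n\in\overline\Omega$.
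\end{proposition}

\begin{proof}
Cluster points exist, since $\m(x,\ell)$ is bounded when $x\in\Gamma$. If $\m$ is one of them, we transfer a compactly supported test function of $\m$ by Lemma \ref{transfer}. This gives $\liminf\mu(\ell_n)\leq\Lambda(\m)<\infty$.

Conversely, we pass to a subsequence realizing the lower limit and fix $R$. Lemma \ref{localize}, applied to the minimizers, provides points $x_n$ with $|P_{x_n,\ell_n}|\leq K$. It also provides test functions for the problems centered at $x_n$, supported in $\overline D(0,2R)$, with quotient at most $(1+C/R)\mu(\ell_n)$. By Lemma \ref{transfer}, any cluster point $\m$ of $\m(x_n,\ell_n)$ satisfies $\Lambda(\m)\leq(1+C/R)\lim\mu(\ell_n)$. Since $R$ is arbitrary, the proof is complete.
\end{proof}

Together with \eqref{GN}, this proves the first part of Theorem \ref{main}.

\subsection{Analytic data}
The key point is that every tangent model now occurs at \emph{every} small scale. Let $\T_\ell=\{\m(x,\ell):x\in\overline\Omega\}$.

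\begin{lemma}\label{tame}
Let the data be analytic. For every $K$ there exist $C>0$ and $\theta\in(0,1]$ such that, for small $\ell$ and $\m=(P,\rho)$ with $|P|\leq K$,
$$\m\in\T\ \Longrightarrow\ \dist(\m,\T_\ell)\leq C\ell^\theta,\qquad\m\in\T_\ell\ \Longrightarrow\ \dist(\m,\T)\leq C\ell^\theta.$$
\end{lemma}

\begin{proof}
The functions $g_\ell=\dist(\cdot,\T_\ell)$ are $1$-Lipschitz and locally bounded, uniformly in $\ell$. By local compactness, $\liminf_{\ell\to0}g_\ell=g_0$, where $g_0=\dist(\cdot,\T)$. Let $\mathcal U$ be the set of the $\m(x',\ell')$ with $0<\ell'\leq1$ and $|P_{x',\ell'}|\leq K+1$.

The function $(x',\ell',\ell)\mapsto g_\ell(\m(x',\ell'))$ is definable in the sense of Appendix \ref{App}. For fixed $(x',\ell')$ it thus has a limit as $\ell\to0$. This limit must be $g_0(\m(x',\ell'))$, which is therefore a definable function of $(x',\ell')$. Since $\mathcal U$ is precompact and the $g_\ell$ are equicontinuous,
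$$G(\ell)=\sup_{\mathcal U}|g_\ell-g_0|\longrightarrow0.$$
The function $G$ is again definable, so $G(\ell)\leq C\ell^\theta$. This bound extends to $\overline{\mathcal U}$. We apply it at the points where $g_0=0$, and then at the points where $g_\ell=0$.
\end{proof}

We now complete the proof of Theorem \ref{main}.

\subsubsection{Upper bound}
The set $\T$ is stable under translations. Indeed, if $\m(x_n,\ell_n)\to\m$ and $y_0$ is in the domain of $\m$, then $\m(x_n+\ell_ny_0,\ell_n)\to\m(\cdot+y_0)$. Given $R\geq2$, we choose a tangent model and a test function with quotient at most $\Lambda_*+1/R$. By Lemma \ref{localize} and a translation, we obtain $\m=(P,\rho)\in\T$ with $|P|\leq K$, and a test function supported in $\overline D(0,2R)$ with quotient at most $\Lambda_*+C/R$. Here $K$ does not depend on $R$. Lemmas \ref{tame} and \ref{transfer} give
$$\mu(\ell)\leq\Lambda_*+C/R+C\ell^{c\theta}R^C,$$
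as long as the last term is small.

\subsubsection{Lower bound}
Since $\mu(\ell)$ is bounded, Lemma \ref{localize} provides $x$ with $|P_{x,\ell}|\leq K$ and a test function supported in $\overline D(0,2R)$ with quotient at most $\mu(\ell)+C/R$. We transfer it to the tangent model given by the second implication of Lemma \ref{tame}, and get
$$\Lambda_*\leq\mu(\ell)+C/R+C\ell^{c\theta}R^C.$$
Taking for $R$ a small power of $1/\ell$ in both bounds proves Theorem \ref{main}.\qed

\subsection{Application to the minimizers}

\begin{proof}[Proof of Theorem \ref{minimizers} (ii)]
Proposition \ref{decay} gives $x_h$, with $|P_{x_h,\ell}|\leq K$, and the pointwise bound. Let $u_\ell$ be the rescaled minimizer centered at $x_h$, in the gauge \eqref{gauge}. Along a subsequence, $\m(x_h,\ell)\to\m$. The indicator functions of the domains then converge almost everywhere to that of the domain $\omega$ of $\m$. After a further extraction, $u_\ell\to u$ weakly in $H^1_{\rm loc}(\omega)$ and almost everywhere. By dominated convergence, $u_\ell\to u$ in $L^p(\R^d)$. In the Dirichlet case the zero extensions are bounded in $H^1(\R^d)$, so $u$ has zero trace. By lower semicontinuity,
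$$\Lambda(\m)\leq Q(u)\leq\lim\mu(\ell)=\Lambda_*\leq\Lambda(\m).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizers} (iii)]
Let $E(\beta)=\lambda(\Omega,\beta\A,p,1)$ and $s=\frac\sigma{r+2}>0$. By Theorem \ref{main} with $h=1/\beta$, we have $E(\beta)\sim\Lambda_*\beta^s$. We use $u_\ell$ as a test function for the potential $t\A_{x_h,\ell}$. Its energy is a quadratic polynomial in $t$, whose leading coefficient $\|\A_{x_h,\ell}u_\ell\|_2^2$ is bounded thanks to the exponential decay. Hence there is a number $g_\beta$ such that
$$E(t\beta)/E(\beta)\leq1+g_\beta(t-1)+C(t-1)^2\qquad\text{for all }t>0.$$
Letting $\beta\to\infty$ and then $t\to1^+$ gives $\liminf g_\beta\geq s$. Consequently there is $c>0$ such that $E(t\beta)<E(\beta)$ for $1-c\leq t<1$ and all large $\beta$.
\end{proof}

\section{Vanishing fields in the plane}\label{Plane}

From now on $d=2$. Notice that, if $P_{x,\ell}$ stays bounded as $\ell\to0$, then the derivatives of order less than $r$ of $\B$ at $x$ tend to zero, and so $x$ approaches $\Gamma$. When $\Gamma\subset\Omega$, all tangent models therefore have the domain $\R^2$.

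\subsection{Tangent models: proof of Theorem \ref{plane} (i)}
We consider $x\to x_0=0\in\Gamma$ and $\ell\to0$, with $P_{x,\ell}$ bounded.

If $H$ is not a multiple of a power of a linear form, the map $v\mapsto v\cdot\nabla H$ is injective. The part of degree $r-1$ of $P_{x,\ell}$ is $\ell^{-1}(x\cdot\nabla H+\mathcal O(|x|^2))$. Thus $x=\mathcal O(\ell)$, and the limits are exactly the translates of $H$. The same formula shows that $x_0$ is isolated in $\Gamma$.

If $H=cy_1^r$, the bound $\partial_1^{r-1}\B(x)=\mathcal O(\ell)$ gives $x_1-g(x_2)=\mathcal O(\ell)$. Up to a translation of the limit, we may assume that $x_1=g(x_2)$. Then $b_j(x_2)=\mathcal O(\ell^{r-j})$ for $j\leq r-2$. Unless these $b_j$ all vanish identically, this means that $x_2=\mathcal O(\ell^{1/\nu})$, and we may assume that $\ell^{-1/\nu}x_2\to\alpha$. By \eqref{prep} and $g'(0)=0$, we have, locally uniformly in $y$,
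$$\ell^{-r}\B(x+\ell y)=\sum_{j\leq r}\ell^{j-r}b_j(x_2+\ell y_2)\,(y_1+o(1))^j+o(1).$$
Since $\ell=o(\ell^{1/\nu})$, the limit is the element of $\mathcal F(x_0)$ with parameter $\alpha$. Every $\alpha$ is obtained by taking $x_2=\alpha\ell^{1/\nu}$. If the $b_j$, $j\leq r-2$, all vanish identically, the same formula gives the limit $H$.\qed

\subsection{Complete expansions}
Near a point where $H=cy_1^r$, the set $\Gamma$ is either this point or the curve $x_1=g(x_2)$. In the latter case all principal parts along the curve are multiples of powers of linear forms. By compactness of $\Gamma$, only finitely many principal parts $H_1,\dots,H_n$ are not of this type.

Let $\mathcal B$ be the set formed by the $H_i$ and by the polynomials in $y_1$ of degree exactly $r$. For $P\in\mathcal B$, we put $\A^P=(0,\int_0^{y_1}P(t,y_2)\dx t)$. The elements of $\mathcal B$ close to a given $P_0$ are the $P_0+\tau$, with $\tau$ small in a finite-dimensional space, which is $\{0\}$ if $P_0=H_i$.

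Let $\jy=(1+|y|^2)^{1/2}$ and $\|v\|_{(k)}=\|\jy^kv\|_{H^1(\R^2)}$, and let $Y$ be the Fr\'echet space defined by these norms. We fix an even integer $p\geq4$ and consider the equation
\begin{equation}\label{pert}
(-i\nabla+\A^{P_0+\tau}+q)^2v=|v|^{p-2}v+f,
\end{equation}
where $q$ is a real polynomial vector field of degree at most $M$. The perturbation $q$ is not relatively bounded. For this reason, we only reduce the equation up to a finite order in $q$.

\begin{lemma}\label{chart}
Let $v_0\in Y\setminus\{0\}$ solve \eqref{pert} with $(\tau,q,f)=0$, and let $M,J,k$ be positive integers. There exist $k',C$, a finite-dimensional space $Z$, a closed ball $\mathcal V$ centered at $0$ in the space of the $(\tau,q,z)$, $z\in Z$, and functions $U=U(\tau,q,z)$ with $\|U\|_{(k)}\leq C$ and $\|U\|_p\geq1/C$, such that:
\begin{enumerate}[\rm(a)]
\item the quotient $F(\tau,q,z)$ of $U$ for the potential $\A^{P_0+\tau}+q$ is real-analytic near $\mathcal V$;
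\item if \eqref{pert} holds, with $(\tau,q,v)$ close enough to $(0,0,v_0)$ (in $Y$ for the last entry) and $\|\jy^{k'}f\|_2$ small enough, then there is $z$ with $(\tau,q,z)\in\mathcal V$ and
$$\|v-U(\tau,q,z)\|_{(k)}\leq C\big(|q|^J+\|\jy^{k'}f\|_2\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We first make the form domain independent of $\tau$. If $P_0=H_i$, there is nothing to do and we set $\phi_\tau(t)=t$. Otherwise $\A^{P_0+\tau}=(0,a_\tau(y_1))$, with $a_\tau$ of degree $r+1$. We divide the equation $a_\tau(t\Psi)=a_0(t)$ by $t^{r+1}$ and apply the implicit function theorem. This gives a solution $\Psi(\tau,1/t)$, analytic near $(0,0)$, with $\Psi(0,\cdot)=1$. Let
$$\phi_\tau(t)=t+\zeta(t)\,t\,\big(\Psi(\tau,1/t)-1\big),$$
where $\zeta$ is smooth, vanishes on a large interval and equals $1$ near infinity. Then $\phi_\tau'-1$ and $a_\tau\circ\phi_\tau-a_0$ are analytic in $\tau$ with values in $L^\infty$, and they vanish at $\tau=0$. We substitute $\phi_\tau(y_1)$ for $y_1$, keeping the same names for the functions. The form with $q=0$ becomes
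$$\int(\phi_\tau')^{-1}|\partial_1v|^2+\phi_\tau'\,|(-i\partial_2+a_\tau\circ\phi_\tau)v|^2\dx y.$$
In both cases we get an analytic family of operators $L_\tau:X\to X^*$, where $X$ is the form domain for $\tau=0$, regarded as a real space. By Lemma \ref{coercive}, $L_0$ is an isomorphism.

Let $X_j=\jy^{-j}X$ and $X_j'=\jy^{-j}X^*$. The norms of $X_j$ and the norms $\|\cdot\|_{(j)}$ dominate each other, up to a shift of $j$ by $r+1$. Multiplication by a bounded function tending to zero at infinity is compact from $X$ to $L^2$ and from $L^2$ to $X^*$. It follows that $\jy^jL_0\jy^{-j}-L_0:X\to X^*$ is compact. The linearization $\mathcal D$ of $v\mapsto L_0v-|v|^{p-2}v$ at $v_0$ is thus Fredholm of index zero from $X_j$ to $X_j'$, for each $j\geq0$.

We choose a finite rank operator $\pi$ such that $\mathcal D+\pi:X\to X^*$ is invertible. By density, we can take its range $Z$ in $C_c^\infty$. Then $\mathcal D+\pi:X_j\to X_j'$ is injective and of index zero, hence invertible, for each $j$.

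Since $p$ is even, the map
$$G(\tau,v)=L_\tau v-\phi_\tau'|v|^{p-2}v+\pi(v-v_0)$$
is analytic in $\tau$ and $v\in X_j$, with values in $X_j'$. It has an analytic local inverse $S(\tau,\cdot)$ with $S(0,0)=v_0$. By uniqueness, the inverses for different $j$ agree near the origin. Equation \eqref{pert} now reads
$$v=S\big(\tau,\,z-W(\tau,q)v+\phi_\tau'f\big),\qquad z=\pi(v-v_0),$$
where $W(\tau,q):X_{j+2M}\to X_j'$ is analytic in $(\tau,q)$ and has norm $\mathcal O(|q|)$. We define
$$U_0=v_0,\qquad U_{i+1}=S\big(\tau,\,z-W(\tau,q)U_i\big).$$
For all $i,j$, the map $U_i$ is analytic near $(\tau,q,z)=0$ with values in $X_j$, and equals $v_0$ at the origin. Under the assumptions of (b),
$$\|v-U_{i+1}\|_{X_j}\leq C|q|\,\|v-U_i\|_{X_{j+2M}}+C\|\jy^jf\|_2.$$
We use this estimate $J$ times, which involves finitely many spaces. The function $U_J$, written in the original variables, has the required properties.
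\end{proof}

\begin{proof}[Proof of Theorem \ref{plane} (ii)]
We fix $N\geq1$ and let $M=N+r$ and $k=M+N+1$. We will construct a definable function $f_N$ such that
\begin{equation}\label{fN}
\mu(\ell)=f_N(\ell)+\mathcal O(\ell^N).
\end{equation}
This suffices. Indeed, $f_N$ has a Puiseux expansion, and by \eqref{fN} its terms of order less than $N$ do not change when $N$ increases.

\emph{Choice of frames.} For each small $\ell$, we choose a minimizer and center it at the point $x_h$ of Theorem \ref{minimizers}. By Lemma \ref{tame}, $P_{x_h,\ell}$ is within $\mathcal O(\ell^\theta)$ of a tangent model. By part (i), this model is either a bounded translate of some $H_i$, or a polynomial in one linear form with leading coefficient bounded away from zero. We move the center by $\mathcal O(\ell)$ in the first case, and rotate the axes in the second. After a polynomial change of gauge, the rescaled potential is
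$$\A^{P_\ell}+q_\ell+\mathcal O(\ell^N\jy^{M+1}),\qquad\deg q_\ell\leq M,\quad|q_\ell|\leq C\ell^\theta.$$
Here $P_\ell$ stays in a compact subset of $\mathcal B$, and the gradient of the remainder obeys the same bound as the remainder.

Let $v_\ell$ be the rescaled minimizer, multiplied by $\mu(\ell)^{1/(p-2)}$ and smoothly cut off at distance $c/\ell$. By Proposition \ref{decay}, it solves \eqref{pert} with $P_\ell$ and $q_\ell$, and with $\|\jy^jf\|_2=\mathcal O(\ell^N)$ for all $j$. Moreover $\jy^jv_\ell$ is bounded in $H^2$ for all $j$, so the family $(P_\ell,v_\ell)$ is precompact in $\mathcal B\times Y$.

We apply Lemma \ref{chart}, with $J\geq N/\theta$, at every cluster point $(P_0,v_0)$ of this family as $\ell\to0$. By compactness, finitely many of the resulting neighborhoods contain $(P_\ell,v_\ell)$ for all small $\ell$. We retain the corresponding triples $(P_0,\mathcal V,F)$.

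\emph{The finite-dimensional problem.} Let $\Omega'\subset\Omega$ be a compact subanalytic neighborhood of $\Gamma$. We define $f_N(\ell)$ as the infimum of $F(\tau,q,z)$ over the retained triples and over all $(\tau,q,z)\in\mathcal V$, $x\in\Omega'$ and $O\in SO(2)$ such that $\mathrm d(\A^{P_0+\tau}+q)$ is the Taylor polynomial of degree $M-1$ of $y\mapsto\ell^{-r}\B(x+\ell Oy)$. This function is definable.

For such parameters, the potential rescaled in the frame $(x,O)$ is gauge equivalent to $\A^{P_0+\tau}+q+\mathcal O(\ell^N\jy^{M+1})$. We use $U(\tau,q,z)$, cut off at distance $c/\ell$, as a test function. Since $\|U\|_{(k)}\leq C$, we obtain $\mu(\ell)\leq f_N(\ell)+C\ell^N$.

Conversely, the frame chosen above provides admissible parameters. By Lemma \ref{chart} (b), there is $z$ for which $\|v_\ell-U\|_{(k)}\leq C\ell^N$. Hence $f_N(\ell)\leq\mu(\ell)+C\ell^N$, and \eqref{fN} follows.
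\end{proof}

\subsection{Counterexamples: proof of Theorem \ref{counter}}
Let $C_r$ be the monic Chebyshev polynomial of degree $r$ of the interval $[-\frac32,\frac32]$. Its roots are real and simple, it has the parity of $r$, and $|C_r|\leq2(3/4)^r$ on this interval.

\begin{lemma}\label{cheb}
Let $p\geq2$. For $r$ even and large, $\Lambda(C_r(y_1))<\inf_{b\geq0}\Lambda(y_1^r+b)$.
\end{lemma}

\begin{proof}
Let $s(w)=w^{-4/p}s(1)>0$ be the Dirichlet constant of the strip $\{|y_1|<w\}$ without magnetic field. The potential of $C_r$ tends uniformly to zero for $|y_1|\leq\frac32$, so $\limsup_r\Lambda(C_r)\leq s(1.5)$.

For the field $y_1^r+b$, the classical bound $Q(u)\geq\int\B|u|^2$ gives $\int_{|y_1|>1.1}|u|^2\leq1.1^{-r}Q(u)$. Let $\zeta(y_1)$ be a cutoff function equal to $1$ on $[-1.1,1.1]$ and supported in $(-1.2,1.2)$. The diamagnetic and Gagliardo--Nirenberg inequalities give, as $r\to\infty$ and uniformly in $b$ and $u$,
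$$s(1.2)\|\zeta u\|_p^2\leq(1+o(1))Q(u),\qquad\|(1-\zeta)u\|_p^2\leq o(1)Q(u).$$
Thus $\inf_b\Lambda(y_1^r+b)\geq s(1.2)-o(1)$, and $s(1.2)>s(1.5)$.
\end{proof}

We fix such an $r\geq4$.

\subsubsection{Polynomial examples}
The field $\B=x_2^{2r}C_r(x_1/x_2^2)$ is a polynomial with $\Gamma=\{0\}$ and principal part $y_1^r$. Since $C_r(y_1)\in\mathcal F(0)$, Lemma \ref{cheb} gives $\Lambda_*<\lambda^{[r]}(p)$.

For $\B=x_1^2-x_2^3$, we have $\mathcal F(0)=\{y_1^2-b:b\in\R\}$. When $p=2$, a partial Fourier transform gives
$$\Lambda(y_1^2-b)=\inf_{\|f\|_{L^2(\R)}=1}\Big(\|f'\|_2^2+\mathrm{Var}_{f^2}\big(\tfrac{t^3}3-bt\big)\Big),$$
where the variance is taken for the probability measure $f(t)^2\dx t$. For $b=0$, the infimum is attained at some $f$ \cite{FS2}. The covariance of the increasing functions $t^3$ and $t$ is positive. The same $f$ therefore gives a strictly smaller value for small $b>0$.

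\subsubsection{A smooth field without limit}
Let $\Theta:\R\to[0,1]$ be smooth and $1$-periodic, equal to $1$ near $0$ and to $0$ near $\frac12$. We put $\delta(x_2)=e^{-1/x_2^2}$, $\vartheta(x_2)=\Theta(1/|x_2|)$, and
$$\B(x)=(1-\vartheta)(x_1^r+\delta^r)+\vartheta\,\delta^rC_r(x_1/\delta)=x_1^r+\sum_{j\leq r-2}b_j(x_2)x_1^j.$$
We have $|b_j^{(k)}|\leq C_k\delta^{r-j}|\log\delta|^{3k/2}$, so $\B$ is smooth. Moreover $|b_{r-2}|\geq c\delta^2$ where $\vartheta\geq\frac14$, and $|b_0|\geq\delta^r/2$ elsewhere. Hence the maximal order is $r$ and $\Gamma=\{0\}$.

If $P_{x,\ell}$ is bounded, then $x_1=\mathcal O(\ell)$, then $b_j(x_2)=\mathcal O(\ell^{r-j})$, and finally $\delta(x_2)=\mathcal O(\ell)$. The terms of $P_{x,\ell}$ containing $y_2$ are then $\mathcal O(\ell|\log\ell|^{3/2})$. Up to translations, the cluster points of $P_{x,\ell}$ are thus those of $y_1^r+\sum_j\ell^{j-r}b_j(x_2)y_1^j$.

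For $\ell_n=e^{-n^2}$, the points $x=(0,1/n)$ give the limit $C_r(y_1)$. For $\ell_n'=e^{-(n+1/2)^2}$, there are two cases after extraction. Either $\delta(x_2)/\ell_n'\to0$, and the limit is $y_1^r$. Or $\delta(x_2)$ is comparable to $\ell_n'$, in which case $1/|x_2|-n\to\frac12$ and $\vartheta(x_2)=0$ for large $n$; the limit is then $y_1^r+b$ with $b>0$. By Proposition \ref{sequential} and Lemma \ref{cheb}, $\liminf\mu(\ell_n)<\liminf\mu(\ell_n')$.\qed

\subsection{Simple zeros: proof of Theorem \ref{simple}}
Here $r=1$ and $\ell=h^{1/3}$. Let $s$ be the arclength on $\Gamma$, $t$ the signed distance to $\Gamma$, $k(s)$ the curvature, and $\gamma(s)=|\nabla\B|$. We rescale around $s_0$ by $t=\ell y_1$ and $s=s_0+\ell y_2$. Up to a local change of gauge and a complex conjugation, the quotient becomes (see \cite[Section 3.2]{FR})
$$\Ray_\ell(u)=\Big(\int|u|^pJ\dx y\Big)^{-\frac2p}\int J|\partial_1u|^2+J^{-1}|(-i\partial_2+a)u|^2\dx y,$$
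where, for a bounded function $c(s_0)$,
\begin{gather*}
J=1-\ell k(s_0)y_1+\mathcal O(\ell^2|y|^2),\\
a=\tfrac12\gamma(s_0)y_1^2+\ell\big(\tfrac12\gamma'(s_0)y_1^2y_2+c(s_0)y_1^3\big)+\mathcal O(\ell^2|y|^4).
\end{gather*}
Let $Q_0$ and $\Ray_0$ be the form and the quotient for $\ell=0$. By scaling, $\inf\Ray_0=\gamma(s_0)^{4/(3p)}\lambda^{[1]}(p)$.

Let $u_\pm$ be the even and odd parts of $u$ in $y_1$. Except for the term containing $\gamma'$, the terms of order $\ell$ have odd coefficients in $y_1$ and vanish at $u=u_+$. For $u$ supported in $|y|\leq c/\ell$, bounded in $Y$ and with $\|u\|_p\geq\frac12$, the Cauchy--Schwarz inequality and \eqref{GN} therefore give
\begin{equation}\label{expand}
|\Ray_\ell(u)-\Ray_0(u)|\leq C\big(\ell|\gamma'(s_0)|+\ell\,Q_0(u_-)^{1/2}+\ell^2\big).
\end{equation}

By Proposition \ref{decay}, a minimizer of \eqref{inf} concentrates exponentially, at scale $\ell$, around a point where $|\B|\leq K\ell$. This point is at distance $\mathcal O(\ell)$ from $\Gamma$. So \eqref{expand} applies to the rescaled minimizer, for a suitable $s_0$ and after a cutoff which costs $\mathcal O(\ell^\infty)$. It also applies to a truncated minimizer of $\Ray_0$, with $\gamma(s_0)=\gamma_0$. These two choices give the lower and upper bounds with remainder $\mathcal O(\ell)$.

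For the improvement, let $\lambda_-(p)$ be the constant $\lambda^{[1]}(p)$ restricted to functions which are odd in $y_1$. The operator $-\partial_t^2+(\xi+t^2/2)^2$ has a simple and even ground state, and its eigenvalues tend to infinity with $|\xi|$. Thus $\lambda_-(2)>\lambda^{[1]}(2)$. As $p\to2$, fixed test functions give $\limsup\lambda^{[1]}(p)\leq\lambda^{[1]}(2)$, and interpolation between $L^2$ and $L^4$ gives $\liminf\lambda_-(p)\geq\lambda_-(2)$. Hence $\lambda_-(p)>(p-1)\lambda^{[1]}(p)$ on some interval $2<p<p_0$.

We now use the inequality of Ball, Carlen and Lieb \cite{BCL}, valid for $p\geq2$:
$$\Big(\frac{\|f+g\|_p^p+\|f-g\|_p^p}{2}\Big)^{2/p}\leq\|f\|_p^2+(p-1)\|g\|_p^2.$$
It yields $\|u\|_p^2\leq\|u_+\|_p^2+(p-1)\|u_-\|_p^2$. Since $Q_0(u)=Q_0(u_+)+Q_0(u_-)$, we obtain
\begin{equation}\label{stab}
\Ray_0(u)\geq\gamma(s_0)^{\frac4{3p}}\lambda^{[1]}(p)+\Big(1-\frac{(p-1)\lambda^{[1]}(p)}{\lambda_-(p)}\Big)\frac{Q_0(u_-)}{\|u\|_p^2}.
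\end{equation}
For $p<p_0$, the minimizers of $\Ray_0$ are thus even. With an even cutoff, \eqref{expand} at a minimum of $\gamma$ gives the upper bound with remainder $\mathcal O(\ell^2)$. For the lower bound, we recall that $\gamma'^2\leq C(\gamma-\gamma_0)$, because $\gamma-\gamma_0$ is smooth, periodic and non-negative. By \eqref{expand} and \eqref{stab},
$$\mu(\ell)-\gamma_0^{\frac4{3p}}\lambda^{[1]}(p)\geq c\big(\gamma'(s_0)^2+Q_0(u_-)\big)-C\ell\big(|\gamma'(s_0)|+Q_0(u_-)^{1/2}\big)-C\ell^2.$$
The right-hand side is at least $-C'\ell^2$, which ends the proof.\qed

\appendix
\section{Subanalytic functions}\label{App}

We call a set or a function \emph{definable} if it is globally subanalytic. We use the following facts; see \cite{vdD,vdDM}.
\begin{enumerate}[\rm(1)]
\item Semi-algebraic sets and bounded subanalytic sets are definable. So is the restriction to a compact subanalytic set of a function which is analytic near this set.
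\item Definable sets are stable under finite unions, complements, products and projections. Consequently, compositions of definable functions are definable. So are their infima, suprema and limits with respect to finitely many real variables ranging in definable sets.
\item A bounded definable function $f$ on an interval $(0,\eps)$ has a convergent Puiseux expansion $f(\ell)=\sum_{j\geq0}f_j\ell^{j/n}$ for small $\ell$, with $n$ a positive integer. In particular, $f$ has a limit at $0$, and $f(\ell)=f_0+\mathcal O(\ell^{1/n})$.
\end{enumerate}
For analytic data, (1) and (2) show that the coefficients of $P_{x,\ell}$ and the function $(x,\ell,y)\mapsto\rho_{x,\ell}(y)$ are definable. The same is then true of $\dist(\m(x,\ell),\m(x',\ell'))$, and hence of the functions used in Lemma \ref{tame}.

\end{document}
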